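\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nnum}{\mathbb{N}}
\newcommand{\rnum}{\mathbb{R}}
\newcommand{\Aop}{A_{k,l}(f)}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
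\newtheorem{example}[theorem]{Example}

\title[Sharp thresholds for higher-order squeezing operators]{Sharp self-adjointness thresholds for higher-order squeezing operators with irregular field terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k>l$ and $k+l\geq3$, the operator $\xi(a^\dag)^ka^l+\xi^*(a^\dag)^la^k+f(a^\dag a)$ is known to have deficiency indices $k-l$ if $f(n)/(|\xi|n^{(k+l)/2})$ tends to a limit $\kappa<2$ in a sufficiently regular way. We determine what remains of this result without regularity, taking for $\kappa$ the upper limit. For convex $f$ the threshold is still $2$. For nondecreasing $f$ it drops to an explicit constant $\kappa_1$, equal to $\sqrt{13}-3$ in the cubic case. If a null set of couplings $\xi$ is disregarded, the threshold is a second constant $\kappa_2\in(\kappa_1,2)$. If $f$ is nondecreasing and the limit exists, the value $2$ is recovered for almost every coupling, and we find the optimal bound on the Hausdorff dimension of the exceptional set. We also find the optimal growth condition for arbitrary $f\geq0$. In each case, optimality is shown by constructing essentially self-adjoint operators.
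\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Multiphoton generalizations of squeezed light are generated by operators of degree at least three in the bosonic ladder operators $a,a^\dag$. Such generators have long been known to be mathematically delicate \cite{FNS,BM}. They need not be essentially self-adjoint on the span of the Fock states, and then their formal expression does not determine a time evolution. An additional term depending on the photon number, such as a Kerr nonlinearity, may or may not remove this ambiguity.

Fischer, Burgarth and Lonigro \cite{FBL} studied this competition for the operators
\begin{equation}\label{eq:A}
\Aop=\xi(a^\dag)^ka^l+\xi^*(a^\dag)^la^k+f(a^\dag a),\qquad k>l\geq0,\quad f\geq0 .
\end{equation}
Their main result \cite[Theorem 4.16 and Corollary 4.17]{FBL} concerns $k+l\geq3$. It states that, if there is an asymptotic expansion
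\begin{equation}\label{eq:expansion}
\frac{f(n)}{|\xi|\,n^{(k+l)/2}}\sim\kappa+\frac{L_1}{n^{1/2}}+\frac{L_2}{n}+\dots\qquad\text{with }\kappa<2,
\end{equation}
then the deficiency indices take their largest possible value, $n_\pm=k-l$. For $\kappa>2$ they prove essential self-adjointness. Later work deals with the removal of a Kerr regularization \cite{FBL2}, with light--matter models \cite{FKBL}, and with the numerical computation of the indices of general bosonic polynomials \cite{FSBL}.

Since $\Aop$ splits into Jacobi operators, the expansion \eqref{eq:expansion} can be replaced by weaker regularity conditions. Yafaev \cite{Y1} treats ratios of bounded variation, and \'Swiderski and Trojan \cite{ST} treat coefficients that are slowly oscillating in the sense of Stolz \cite{Stolz}. The critical value $\kappa=2$ is studied for power asymptotics in \cite{Pruckner,Y2}. Some hypothesis is to be expected: Rauch and Reed \cite{RR} showed that steps in a potential can make a Schr\"odinger operator essentially self-adjoint although the classical particle escapes in finite time. To our knowledge, it was not known when this happens for \eqref{eq:A}, even under the natural assumption that the field energy $f(n)$ increases with $n$.

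\subsection{Our results}

Throughout, $k+l\geq3$ and $\xi\neq0$. We write
\begin{equation}
\sigma=\frac{k+l}{2},\quad \Delta=k-l,\quad p=1-\frac1\sigma,\qquad K=\limsup_{n\to\infty}\frac{f(n)}{n^\sigma},\quad \kappa=\frac{K}{|\xi|}.
\end{equation}
The thresholds are expressed through the functions
\begin{gather}
t(v)=\artanh\frac v2,\qquad \lambda(v)=v\,t'(v)=\frac{2v}{4-v^2},\qquad \Phi(u)=2\log\cosh\frac u2,\\
\Lambda_h(v)=\frac{\Phi\bigl(t(v)-t(\e^{-h}v)\bigr)}{h},\qquad \Lambda(v)=\max_{h>0}\Lambda_h(v).
\end{gather}
We define $0<\kappa_1<\kappa_2<2$ by
\begin{equation}\label{eq:thresholds}
\lambda(\kappa_1)=p,\quad\text{that is,}\quad\kappa_1=\frac{\sqrt{1+4p^2}-1}{p},\qquad\text{and}\qquad\Lambda(\kappa_2)=p .
\end{equation}
For $k+l=3$ this gives $\kappa_1=\sqrt{13}-3\approx0.61$ and $\kappa_2\approx1.78$. For $k+l=4$ it gives $\kappa_1=2\sqrt2-2\approx0.83$ and $\kappa_2\approx1.85$.

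Our main results are Theorems \ref{thm:every} and \ref{thm:ae}. For nondecreasing $f$, which gives an essentially self-adjoint operator whenever $\kappa>2$ (Proposition \ref{prop:barrier}), they say the following.
\begin{itemize}
\item If $\kappa<\kappa_1$, then $n_\pm=k-l$. For every $\kappa\in[\kappa_1,2]$ there are essentially self-adjoint examples, even with $f(n)/n^\sigma$ convergent.
\item For fixed $f$, one has $n_\pm=k-l$ for almost every $\xi$ with $\kappa<\kappa_2$. For a suitable step function $f$, the operator is essentially self-adjoint for almost every $\xi$ with $\kappa>\kappa_2$.
\item If $f(n)/n^\sigma$ converges, then $n_\pm=k-l$ for almost every $\xi$ with $\kappa<2$. For $\kappa_1\leq\kappa_0<2$, the exceptional values $\kappa\leq\kappa_0$ form a set of Hausdorff dimension at most
\[
1-\frac{p}{\lambda(\kappa_0)}=1-\frac{k+l-2}{k+l}\cdot\frac{4-\kappa_0^2}{2\kappa_0}.
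\]
A single $f$ attains this bound for all $\kappa_0$.
\end{itemize}
We also treat a more regular and a less regular class.
\begin{itemize}
\item The threshold $2$ is valid for every coupling under a condition on second differences. This condition covers \eqref{eq:expansion} and all convex $f$.
\item For arbitrary $f\geq0$, one has $n_\pm=k-l$ if $\limsup f(n)/(|\xi|n^{\sigma-1})<\Delta(\sigma-1)/\gamma$, and this constant is optimal. Here $\gamma\approx0.3468$ is the unique positive solution of
\begin{equation}\label{eq:gamma}
\tfrac12\log(1+\gamma^{-2})=1+\gamma\arctan\gamma .
\end{equation}
\end{itemize}

The two thresholds have a simple interpretation. Each rise of $f$ partially reflects a wave travelling towards $n=\infty$, and monotonicity limits the total amount of rise. At $\kappa_1$, many small reflections become able to stop the wave if they all interfere constructively. At $\kappa_2$, large steps become able to stop it without any coherence.

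Several ideas in the proofs have precedents. Lemma \ref{lem:drift} is one step of the iterated diagonalization of \cite{Stolz,ST}, and the result on second differences is only a modest variant of those works. Averaging over the phases between distant scatterers is familiar from sparse potentials \cite{Pearson,Zlatos}. The lower bound for step functions uses Herman's subharmonicity argument \cite{Herman}. Counting resonances by almost orthogonality, and estimating the dimension of exceptional energies, appear for decaying potentials in \cite{KLS,Remling}. Sharp constants for discrete potentials of size $1/n$ without a sign condition are found in \cite{Liu,CLL}; for our one-sided problem we use an extremal function in the spirit of Barabanov \cite{Barabanov}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} reduces the problem to the growth of transfer matrices. Section \ref{sec:esa} constructs essentially self-adjoint operators. Section \ref{sec:deficiency} proves the matching upper bounds and the main theorems. Section \ref{sec:examples} contains examples, and Section \ref{sec:conclusion} lists what remains open. A law of large numbers is proved in Appendix \ref{sec:appendix}.

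\section{Preliminaries}\label{sec:prelim}

Let $(\phi_n)_{n\in\nnum}$, $\nnum=\{0,1,\dots\}$, be the orthonormal Fock basis, so that $a\phi_n=\sqrt n\,\phi_{n-1}$ and $a^\dag\phi_n=\sqrt{n+1}\,\phi_{n+1}$. The operator \eqref{eq:A} is defined on the linear span of this basis. For $n\geq l$ we have
\[
(a^\dag)^ka^l\phi_n=\beta_n\phi_{n+\Delta},\qquad \beta_n=\frac{\sqrt{n!\,(n+\Delta)!}}{(n-l)!}.
\]
The vectors $\phi_n$ with $n<l$ are eigenvectors of $\Aop$. The others split into $\Delta$ \emph{chains} $(\phi_{n_0+r\Delta})_{r\in\nnum}$, $l\leq n_0<k$, as in \cite{FBL}. In the basis $\e^{\iu r\arg\xi}\phi_{n_0+r\Delta}$, the operator acts on a chain as the Jacobi matrix with off-diagonal entries $|\xi|\beta_{n_0+r\Delta}$ and diagonal entries
\[
b_r=f(n_0+r\Delta).
\]
The deficiency indices of a Jacobi matrix are $(0,0)$ (\emph{limit point}) or $(1,1)$ (\emph{limit circle}). The second case occurs exactly when all solutions of the three-term recurrence at energy zero are square summable \cite[Theorems 2 and 3]{Simon}. Thus $n_\pm$ is the number of limit circle chains. It is unaffected by a change of finitely many values of $f$.

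\begin{lemma}\label{lem:omega}
There is an increasing positive sequence $(\omega(n))_{n\geq l}$ with $\omega(n)\omega(n+\Delta)=\beta_n^2$ and $\omega(n)=n^\sigma\bigl(1+c_0/n+O(n^{-2})\bigr)$ for some $c_0\in\rnum$.
\end{lemma}
\begin{proof}
Write $\beta_n^2=\prod_{j=1}^{k+l}(n+c_j)$, where all factors are positive for $n\geq l$. The function $w(x)=\sqrt{2\Delta}\,\Gamma(\frac x{2\Delta}+\frac12)/\Gamma(\frac x{2\Delta})$ satisfies $w(x)w(x+\Delta)=x$. It is increasing because $\Gamma$ is log-convex. Set $\omega(n)=\prod_jw(n+c_j)$ and apply Stirling's formula.
\end{proof}

In all matrix products, factors with larger index stand on the left.

\begin{definition}
For a given chain, put $\omega_r=\omega(n_0+r\Delta)$ and
\[
v_r=\frac{b_r}{|\xi|\omega_r},\quad \sM(v)=\begin{pmatrix}v&-1\\1&0\end{pmatrix},\quad T_n=\prod_{r=1}^{n-1}\sM(v_r),\quad \chi=\limsup_{n\to\infty}\frac{\log\|T_n\|^2}{\log n}.
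\]
If $f$ is fixed and $0<K<\infty$, we use $\kappa=K/|\xi|$ as the parameter. Then $v_r=\kappa g_r$, where $g_r=b_r/(K\omega_r)$ does not depend on $\kappa$ and $\limsup g_r\leq1$. We set
\[
\mathcal E(f)=\{\kappa\in(0,2):n_\pm<\Delta\},\qquad \mathcal S(f)=\{\kappa\in(0,2):n_\pm=0\}\subset\mathcal E(f).
\]
\end{definition}

\begin{lemma}\label{lem:criterion}
A chain is limit circle if and only if
\begin{equation}\label{eq:series}
\sum_{r\geq1}r^{-\sigma}\|T_r\|^2<\infty .
\end{equation}
In particular, it is limit circle if $\chi<\sigma-1=\sigma p$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:omega}, the sequence $(-1)^r\omega_r^{-1/2}y_r$ solves the recurrence at energy zero if and only if
\begin{equation}\label{eq:y}
y_{r+1}+y_{r-1}=v_ry_r,\qquad r\geq1 .
\end{equation}
The matrix $T_r$ maps $(y_1,y_0)$ to $(y_r,y_{r-1})$, and $\omega_r\asymp r^\sigma$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
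The maximum defining $\Lambda$ is attained. The functions $\lambda$, $\Lambda_h$ and $\Lambda$ are continuous increasing bijections from $(0,2)$ onto $(0,\infty)$, and $\Lambda<\lambda$. Hence \eqref{eq:thresholds} defines numbers $0<\kappa_1<\kappa_2<2$.
\end{lemma}
\begin{proof}
The claim on $\lambda$ is clear. The quantity $t(v)-t(\e^{-h}v)=\int_0^h\lambda(\e^{-s}v)\,ds$ increases strictly from $0$ to $\infty$ with $v$, and it is smaller than both $h\lambda(v)$ and $t(v)$. Since $\Phi(u)\leq\min(u,u^2/4)$ for $u\geq0$, we get $\Lambda_h<\lambda$, and $\Lambda_h\to0$ locally uniformly as $h\to0$ or $h\to\infty$. All assertions follow.
\end{proof}

For $|v|<2$, the matrix $\sM(v)$ is conjugate to a rotation by $\theta(v)=\arccos(v/2)$. To be precise, let
\[
H(u)=\begin{pmatrix}\cosh\frac u2&\sinh\frac u2\\ \sinh\frac u2&\cosh\frac u2\end{pmatrix},\qquad R(\theta)=\begin{pmatrix}\e^{\iu\theta}&0\\0&\e^{-\iu\theta}\end{pmatrix},\qquad \sU=\frac1{\sqrt2}\begin{pmatrix}1&-\iu\\-\iu&1\end{pmatrix}.
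\]
Then $H$ is a one-parameter group, and $\|H(u)\|^2=\e^{|u|}$ for real $u$. Using $\cos\theta=\tanh t$ and $\sin\theta=1/\cosh t$, one checks that $\sM(v)=\sU H(t)R(\theta)H(-t)\sU^*$, where $t=t(v)$ and $\theta=\theta(v)$. With $t_r=t(v_r)$ and $\theta_r=\theta(v_r)$, it follows that
\begin{equation}\label{eq:Z}
T_nT_m^{-1}=\sU H(t_n)Z_{m,n}H(-t_m)\sU^*,\qquad Z_{m,n}=\prod_{r=m}^{n-1}H(t_r-t_{r+1})R(\theta_r),
\end{equation}
provided that $v_m,\dots,v_n<2$. We shall often compare products by the following estimate: if $\|B_r\|\leq\e^{\alpha_r}$ with $\alpha_r\geq0$, and $\|B_r'-B_r\|\leq\varepsilon_r$, then
\begin{equation}\label{eq:perturb}
\Bigl\|\prod B'_r-\prod B_r\Bigr\|\leq\e^{\sum\alpha_r}\bigl(\e^{\sum\varepsilon_r}-1\bigr).
\end{equation}

The next lemma removes a slowly varying part of the increments of $t_r$.

\begin{lemma}\label{lem:drift}
Let $\bar v<2$. Suppose that $0\leq v_r\leq\bar v$ and that $d_r$ are real numbers with $|d_r|\leq t(\bar v)$, for $m\leq r\leq n$. Define $u_r$ by $t_{r+1}-t_r=u_r-d_r$. Then
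\[
Z_{m,n}=P_n\prod_{r=m}^{n-1}\bigl[H(-u_r)R(\theta_r)+O(e_r)\bigr]P_m^{-1},\qquad e_r=d_r^2+|d_ru_r|+|d_{r+1}-d_r|,
\]
where $P_r^{\pm1}=1+O(|d_r|)$. The constants depend only on $\bar v$.
\end{lemma}
\begin{proof}
The angles $\theta_r$ lie in $[\theta(\bar v),\pi/2]$. On this interval the matrix
\[
X(\theta)=\frac12\begin{pmatrix}0&(1-\e^{2\iu\theta})^{-1}\\(1-\e^{-2\iu\theta})^{-1}&0\end{pmatrix}
\]
is smooth and satisfies $H'(0)+R(\theta)X(\theta)R(-\theta)=X(\theta)$. With $P_r=\exp(d_rX(\theta_r))$, we therefore have $H(d_r)R(\theta_r)P_r=P_rR(\theta_r)+O(d_r^2)$. The commutator of $H(-u_r)$ and $P_r$ is $O(|u_rd_r|)$. Moreover, $P_{r+1}^{-1}P_r=1+O(e_r)$, because $|\theta_{r+1}-\theta_r|\leq|u_r|+|d_r|$. Hence
\[
P_{r+1}^{-1}H(d_r-u_r)R(\theta_r)P_r=H(-u_r)R(\theta_r)+O(e_r),
\]
and we multiply these identities.
\end{proof}

Now let $f\not\equiv0$ be nondecreasing and let $\kappa<\bar v<2$, so that $0<v_r\leq\bar v$ for large $r$. Define
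\begin{equation}\label{eq:ud}
\mu_r=\log\frac{b_{r+1}}{b_r},\qquad \tilde v_r=\frac{\omega_r}{\omega_{r+1}}v_r=\e^{-\mu_r}v_{r+1},\qquad d_r=t_r-t(\tilde v_r),\qquad u_r=t_{r+1}-t(\tilde v_r).
\end{equation}
We call $d_r\geq0$ the \emph{drift} and $u_r\geq0$ the \emph{rise}. The drift or rise of a set of indices is the corresponding sum. Since $\omega$ is increasing and $K<\infty$, for large $m$ we have
\begin{equation}\label{eq:budget}
\log\frac{v_n}{v_m}\leq\log\frac{b_n}{b_m}=\sum_{r=m}^{n-1}\mu_r\leq\sigma\log n+O(1),\qquad n>m.
\end{equation}
Given $L>0$, we put
\begin{equation}\label{eq:Y}
N_j=\lceil\e^{Lj}\rceil,\qquad Y_j=\prod_{N_j\leq r<N_{j+1}}H(-u_r)R(\theta_r).
\end{equation}
Sums over $j$ always start at a fixed, sufficiently large index.

\begin{lemma}\label{lem:monotone}
In this setting the following statements hold.
\begin{enumerate}[(i)]
\item For large $r$ and $m$, one has $u_r\leq\lambda(\bar v)\mu_r$, $d_r\asymp v_r/r$, and $\sum_{m\leq r<n}(u_r+d_r)\leq C(1+\log(n/m))$. The constants depend only on $\bar v,k,l$.
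\item If $\chi>\sigma p$, the chain is limit point.
\item For every $L>0$, $\displaystyle\chi\leq\limsup_{J\to\infty}\frac1{LJ}\sum_{j<J}\log\|Y_j\|^2$.
\item $\chi\leq\sigma\lambda(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $u_r=\int_0^{\mu_r}\lambda(\e^{-s}v_{r+1})\,ds$. In the same way, $\log(\omega_{r+1}/\omega_r)=\sigma/r+O(r^{-2})$ gives
\begin{equation}\label{eq:d}
d_r=\lambda(v_r)\bigl(\sigma/r+O(r^{-2})\bigr).
\end{equation}
Finally, $\sum_{m\leq r<n}u_r=t_n-t_m+\sum_{m\leq r<n}d_r$.

(ii) By (i) and \eqref{eq:Z}, $\|T_r\|\asymp\|T_m\|$ for $m\leq r\leq2m$. Since $\|T_m\|^2\geq m^{\sigma-1}$ for infinitely many $m$, the series \eqref{eq:series} diverges.

(iii) By \eqref{eq:d}, $|d_{r+1}-d_r|\leq C(|t_{r+1}-t_r|/r+r^{-2})$. Thus $e_r\leq C(u_r/r+r^{-2})$, and the sum of $e_r$ over $[N_j,N_{j+1})$ is $O(1/N_j)$. Lemma \ref{lem:drift} and \eqref{eq:perturb} give $Z_{N_j,N_{j+1}}=Y_j+O(1/N_j)$. Also, $\|Y_j\|\geq1$, and $Z_{N_j,n}$ is uniformly bounded for $N_j\leq n\leq N_{j+1}$. The claim follows from \eqref{eq:Z} and submultiplicativity.

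(iv) We have $\log\|Y_j\|^2\leq\sum u_r\leq\lambda(\bar v)\sum\mu_r$, with sums over $[N_j,N_{j+1})$. Apply (iii) and \eqref{eq:budget}, and let $\bar v\downarrow\kappa$.
\end{proof}

When $\kappa$ ranges over a compact interval $I\subset(0,2)$, we fix $\bar v\in(\max I,2)$. The estimates in (i) are then uniform in $\kappa\in I$.

\section{Field terms that restore essential self-adjointness}\label{sec:esa}

\subsection{Dominant field terms}

For monotone $f$, it is enough that the field term dominates along a subsequence.

\begin{proposition}\label{prop:barrier}
If $f$ is eventually nondecreasing and $2<\kappa\leq\infty$, then $\Aop$ is essentially self-adjoint.
\end{proposition}
\begin{proof}
By monotonicity, $\limsup v_r=\kappa$ in every chain, and $v_r\geq v_m\omega_m/\omega_r$ for $r\geq m$ and large $m$. Hence there are $\varepsilon>0$ and infinitely many $m$ such that $v_r\geq2+\varepsilon$ for $m\leq r\leq n:=\lfloor(1+\varepsilon)m\rfloor$. By induction, the solution of \eqref{eq:y} with $y_{m-1}=0$, $y_m=1$ satisfies $y_{r+1}\geq(1+\varepsilon)y_r$ in this range. Thus $\|T_nT_m^{-1}\|\geq(1+\varepsilon)^{n-m}$. This excludes \eqref{eq:series}, which would give $\|T_r^{-1}\|=\|T_r\|=O(r^{\sigma/2})$.
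\end{proof}

\subsection{Geometric staircases}

For $h>0$, let $f_h(n)$ be $n^\sigma$ rounded down to a power of $\e^h$:
\begin{equation}\label{eq:staircase}
f_h(n)=\exp\bigl(h\lfloor\sigma h^{-1}\log n\rfloor\bigr)\quad(n\geq1),\qquad f_h(0)=1 .
\end{equation}
This function is nondecreasing and has $K=1$.

\begin{proposition}\label{prop:staircase}
For $f=f_h$, every chain satisfies $\chi\geq\sigma\Lambda_h(\kappa)$ for almost every $\kappa\in(0,2)$.
\end{proposition}
\begin{proof}
Let $r_1<r_2<\dots$ be the indices with $b_{r_j}>b_{r_j-1}$. Then
\[
\log r_j=jh/\sigma+O(1),\qquad r_{j+1}-r_j\asymp r_j,\qquad g_{r_j}\to1,\qquad g_{r_j-1}\to\e^{-h}.
\]
Let $I\subset(0,2)$ be a compact interval, and let $\Omega$ be the open upper half-disc with diameter $I$. For large $r$, the functions $t_r=t(\kappa g_r)$ and $\theta_r=\theta(\kappa g_r)$ are analytic in $\kappa$ near $\overline\Omega$, and $\Imag\theta_r\leq0$ on $\overline\Omega$. For $j\geq j_0$, with $j_0$ large, consider the invertible matrices
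\[
B_j(\kappa)=\prod_{r_j\leq r<r_{j+1}}H(t_r-t_{r+1})\diag(1,\e^{-2\iu\theta_r}).
\]
In all factors but the last, $|t_r-t_{r+1}|\leq C/r_j$. Hence the $B_j$ and their partial products are uniformly bounded on $\overline\Omega$. For $\kappa\in I$, $B_j$ equals $Z_{r_j,r_{j+1}}$ up to a scalar of modulus one. Put
\[
s_J=\frac1J\log^+\|B_J\cdots B_{j_0}\|^2,\qquad s=\limsup_{J\to\infty}s_J .
\]
By \eqref{eq:Z}, $\chi\geq\sigma s/h$ on $I$.

Fix $\kappa\in\Omega$. Then $|\e^{-2\iu\theta_r}|\leq\rho<1$ for large $r$. Apply the factors of $B_j$, except the last, one after another to a unit vector, and call the iterates $(x_r,x_r')$. We have
\[
|x'_{r+1}|\leq\rho|x'_r|+C/r_j,\qquad|x_{r+1}-x_r|\leq C\bigl(|x'_r|/r_j+r_j^{-2}\bigr).
\]
So $|x_r'|\leq\rho^{r-r_j}+C'/r_j$, and the total change of $x_r$ is $O(1/r_j)$. Consequently,
\[
B_j\to H(-u)\diag(1,0),\qquad u=u(\kappa)=t(\kappa)-t(\e^{-h}\kappa).
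\]
As $|\Imag t|<\pi/4$ on the disc $|v|<2$, we have $|\Imag u|<\pi/2$, and so $|\sinh(u/2)|<|\cosh(u/2)|$. For large $j$, the matrix $B_j$ therefore preserves the cone $|x'|\leq|x|$, and on this cone it multiplies $x$ by $\cosh(u/2)+o(1)$. This proves $s\geq2\log|\cosh(u/2)|$ on $\Omega$.

The functions $s_J$ are subharmonic on $\Omega$, continuous on $\overline\Omega$, and uniformly bounded. If $\mathfrak m_w$ denotes harmonic measure at $w\in\Omega$, Fatou's lemma gives
\[
2\log|\cosh(u(w)/2)|\leq s(w)\leq\int_{\partial\Omega}s\,d\mathfrak m_w .
\]
Let $w=\kappa+\iu\varepsilon$ with $\kappa\in I$ and $\varepsilon\downarrow0$. By Fatou's boundary value theorem, the integral tends to $s(\kappa)$ for almost every $\kappa$. Thus $s(\kappa)\geq\Phi(u(\kappa))=h\Lambda_h(\kappa)$ almost everywhere on $I$.
\end{proof}

\subsection{Resonant field terms}

We now arrange many small steps so that they interfere constructively for a large set of couplings. Between consecutive steps we use one fixed profile, stretched to different lengths. The accumulated phase is then proportional to the length, for all $\kappa$ simultaneously.

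\begin{proposition}\label{prop:resonant}
There is a nondecreasing $f$ with $f(n)/n^\sigma\to1$ such that $\mathcal S(f)$ is residual in $[\kappa_1,2)$ and
\[
\dimH\bigl(\mathcal S(f)\cap[\kappa',\kappa_0]\bigr)\geq1-\frac p{\lambda(\kappa_0)}\qquad\text{whenever }\kappa_1\leq\kappa'<\kappa_0<2 .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: construction.} We set $f(n)=\omega(n)\e^{\psi(n)}$ for $n\geq l$, and $f(n)=0$ for $n<l$. The function $\psi$ vanishes outside a sequence of disjoint intervals, called runs and labelled by $\nu=1,2,\dots$. To the run $\nu$ we assign a chain $n_0$, in such a way that each chain is used infinitely often. We also assign to it the number $h=h_\nu=1/(\nu+10)$ and an integer $q=q_\nu$. This integer is chosen after all earlier runs have been fixed. It is taken so large that $q_\nu\geq q_{\nu-1}^\nu$ and that the requirements below are met.

Put $x_0=q/h^2$ and $x_{j+1}=x_j+\ell_j$, where $\ell_j$ is the least multiple of $q$ with $\ell_j\geq h(1+2h)x_j/\sigma$. Stop at the first $x_j\geq q^{1/h}$. Since $\sigma\geq3/2$,
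\begin{equation}\label{eq:ratio}
x_{j+1}/x_j\leq1+h/\sigma+3h^2\leq1+h .
\end{equation}
For integers $n=n_0+x\Delta$ with real $x\in[x_j,x_{j+1})$, define
\[
\psi(n)=h\,\frac{x_{j+1}-x-1/2}{\ell_j}.
\]
For these $n$ and large $q$,
\[
\psi(n)-\psi(n+1)\leq\frac h{\Delta\ell_j}\leq\frac{1+h}{1+2h}\cdot\frac{\sigma}{\Delta x_{j+1}}\leq\log\frac{\omega(n+1)}{\omega(n)}.
\]
For $n$ outside the runs, $\psi(n+1)\geq0=\psi(n)$. Hence $f$ is nondecreasing, and $f(n)/n^\sigma\to1$.

\emph{Step 2: growth during a run.} Consider the chain assigned to the run, and let $\kappa\in I_\nu=[\kappa_1,2-4h]$, so that $\e^h\kappa<2$. In this step, constants may depend on $h$ and on the earlier runs, but not on $q$ or $\kappa$.

Let $m=x_j$ and $n=x_{j+1}-1$. On $[m,n]$, the first and second differences of $t_r$ are $O(\ell_j^{-1})$ and $O(\ell_j^{-2})$. Lemma \ref{lem:drift}, with $u_r=0$ and $d_n=d_{n-1}$, gives $Z_{m,n}=R(\sum_{m\leq r<n}\theta_r)+O(1/\ell_j)$. By the midpoint rule,
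\[
\sum_{r=m}^n\theta_r=\ell_j\vartheta_\nu(\kappa)+O(1/\ell_j),\qquad \vartheta_\nu(\kappa)=\int_0^1\theta(\kappa\e^{hx})\,dx .
\]
Put $u=t(\e^h\kappa)-t(\kappa)\geq h\lambda(\kappa)$. From \eqref{eq:Z} we obtain
\begin{equation}\label{eq:tooth}
T_{x_{j+1}}T_{x_j}^{-1}=\sU H(t(\kappa))\bigl[R(\ell_j\vartheta_\nu(\kappa))H(-u)+O(1/q)\bigr]H(-t(\kappa))\sU^*.
\end{equation}
Let $\mathcal R_\nu=\{\kappa\in I_\nu:q\vartheta_\nu(\kappa)\in\pi\mathbb Z\}$. Suppose that $x_0<N\leq q^{1/h}$ and $\dist(\kappa,\mathcal R_\nu)\leq q^{-h}/N$, and let $J$ be minimal with $x_J\geq N$. For $j<J$, the length $\ell_j$ is a multiple of $q$ and is less than $N$. So the bracket in \eqref{eq:tooth} equals $\pm H(-u)+O(q^{-h})$.

In an orthonormal eigenbasis, $H(-u)=\diag(\e^{u/2},\e^{-u/2})$. For large $q$, each bracket therefore preserves the cone where the first coordinate has the larger modulus, and multiplies that modulus by at least $\e^{(1-h)u/2}$. By \eqref{eq:ratio}, $Jh\geq\sigma\log(N/x_0)/(1+3\sigma h)$. Moreover $\|T_{x_0}\|=O(1)$, since $v_r=\kappa$ between the runs and the powers of $\sM(\kappa)$ are bounded. For large $q$ we conclude that $x_0\leq q^{1+h}$ and
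\begin{equation}\label{eq:growth}
\|T_{x_J}\|^2\geq q^{-h}\,(N/x_0)^{\sigma\lambda(\kappa)(1-h)/(1+3\sigma h)},\qquad N\leq x_J\leq2N .
\end{equation}

\emph{Step 3: the set of couplings.} Let $I\subset(\kappa_1,2)$ be a nondegenerate compact interval and let $0<s<1-p/\lambda(\min I)$. Suppose that $\kappa\in I$ satisfies
\begin{equation}\label{eq:approx}
\dist(\kappa,\mathcal R_\nu)\leq q_\nu^{-1/s}
\end{equation}
for infinitely many runs of each chain. Taking $N=q^{1/s-h}$ in \eqref{eq:growth} and letting $\nu\to\infty$, we get $\chi\geq\sigma\lambda(\kappa)(1-s)>\sigma p$ in each chain. By Lemma \ref{lem:monotone}(ii), $\kappa\in\mathcal S(f)$.

For large $\nu$, $|\vartheta_\nu'|$ lies between two fixed positive constants on $I$. The points of $\mathcal R_\nu$ are thus spread over $I$ with spacing $\asymp1/q_\nu$. Baire's theorem shows that $\mathcal S(f)$ is residual in $I$.

Now build a Cantor set in $I$, starting at a large $\nu$. Its intervals of level $\nu$ are the closed intervals of radius $q_\nu^{-1/s}$ centred in $\mathcal R_\nu$ that lie in an interval of level $\nu-1$. Each interval of level $\nu-1$ contains at least $m_\nu\asymp q_\nu q_{\nu-1}^{-1/s}$ of them, separated by gaps of length at least $\varepsilon_\nu\asymp1/q_\nu$. By \cite[Example 4.6]{Falconer}, a set obtained in this way has dimension at least
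\[
\liminf_{\nu\to\infty}\frac{\log\prod_{\nu'<\nu}m_{\nu'}}{-\log(m_\nu\varepsilon_\nu)}.
\]
This is at least $s$, because $\log m_{\nu-1}\sim\log q_{\nu-1}$. The Cantor set lies in $\mathcal S(f)$ by \eqref{eq:approx}. To finish, let $I\subset[\kappa',\kappa_0]$ shrink to $\kappa_0$ and let $s$ tend to $1-p/\lambda(\kappa_0)$.
\end{proof}

\begin{corollary}\label{cor:prescribed}
For every $\kappa\in[\kappa_1,2]$ and $\xi\neq0$, there is a nondecreasing $F\geq0$ with $F(n)/(|\xi|n^\sigma)\to\kappa$ such that $A_{k,l}(F)$ is essentially self-adjoint.
\end{corollary}
\begin{proof}
By scaling, let $|\xi|=1$. Take $f$ from Proposition \ref{prop:resonant}, and $\kappa^{(m)}\in\mathcal S(f)$ with $\kappa^{(m)}\to\kappa$. We construct nondecreasing functions $F_m$ that equal $\kappa^{(m)}f$ for large $n$, starting with $F_1=\kappa^{(1)}f$.

For $F_m$, the series \eqref{eq:series} diverges in each chain. Choose $x_m>x_{m-1}$ so large that $F_m(x_m)=\kappa^{(m)}f(x_m)$ and that, in each chain, the terms determined by $F_m|_{[0,x_m]}$ add up to more than $m$. Let $F_{m+1}=F_m$ on $[0,x_m]$, and $F_{m+1}=\max\{F_m(x_m),\kappa^{(m+1)}f\}$ beyond.

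The pointwise limit $F$ is nondecreasing, and all its chains are limit point. On $(x_m,x_{m+1}]$, the ratio $F/f$ lies between $\kappa^{(m)}$ and $\kappa^{(m+1)}$. Hence $F(n)/n^\sigma\to\kappa$.
\end{proof}

\section{Squeezing operators with maximal deficiency indices}\label{sec:deficiency}

We now prove upper bounds on $\chi$, first without monotonicity and then with it.

\subsection{Regular field terms and small field terms}

We write $\nabla$ for the forward difference.

\begin{proposition}\label{prop:regular}
Let $\kappa<2$, and suppose that $G(n)=f(n)/n^\sigma$ satisfies
\begin{equation}\label{eq:second}
\sum_{n=1}^N|\nabla^2G(n)|=o(\log N).
\end{equation}
Then $\chi=0$ in every chain.
\end{proposition}
\begin{proof}
With $n=n_0+r\Delta$, Lemma \ref{lem:omega} gives $|\xi|v_r=G(n)(1-c_0/n)+O(n^{-2})$. A second difference of step $\Delta$ is a fixed finite combination of second differences of step $1$. Since $G$ is bounded, we get $\sum_{r\leq N}|\nabla^2v_r|=o(\log N)$. Summation by parts then gives $\sum_{r\leq N}(\nabla v_r)^2=o(\log N)$.

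Apply Lemma \ref{lem:drift} for large indices, with $u_r=0$ and $d_r=t_r-t_{r+1}$. By Taylor's formula,
\[
e_r\leq C\bigl(|\nabla^2v_r|+(\nabla v_r)^2+(\nabla v_{r+1})^2\bigr).
\]
Hence $\log\|T_N\|\leq C+C\sum_{r<N}e_r=o(\log N)$.
\end{proof}

\begin{proposition}\label{prop:arbitrary}
Let $c>0$. If $0\leq v_r\leq c/r$ for large $r$, then $\chi\leq\gamma c$. Conversely, there is a sequence with $0\leq v_r\leq c/r$ and $\|T_r\|^2\asymp r^{\gamma c}$.
\end{proposition}
\begin{proof}
For $0\leq\varphi<\pi/2$ and $s=\tan\varphi$, put $\Psi'(\varphi)=\gamma-(s-\gamma s^2)_+$. Extend $\Psi'$ with period $\pi/2$. The extension is Lipschitz. It has mean zero, because by \eqref{eq:gamma}
\[
\int_0^{1/\gamma}\frac{s-\gamma s^2}{1+s^2}\,ds=\frac12\log(1+\gamma^{-2})-1+\gamma\arctan\frac1\gamma=\frac{\pi\gamma}2 .
\]
So it has a periodic primitive $\Psi$. For $(x,y)=\rho(\sin\varphi,\cos\varphi)$, define $V(x,y)=\log\rho+\Psi(\varphi)$. In the first quadrant, the derivative of $V$ along the vector $(\alpha y,-\alpha'x)$ equals
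\[
\alpha\gamma-\alpha'(s-\gamma s^2)\quad\text{if }s\leq1/\gamma,\qquad\frac{\alpha(s+\gamma)+\alpha'(\gamma s^2-s)}{1+s^2}\quad\text{if }s\geq1/\gamma .
\]
Its maximum over $\alpha,\alpha'\in[0,1]$ is exactly $\gamma$. The same holds in the other quadrants, since a quarter turn preserves $V$ and interchanges $\alpha$ and $\alpha'$.

Write $v_{2j+1}=c\alpha_j/(2j+1)$ and $v_{2j}=c\alpha_j'/(2j)$. Then
\[
-\sM(v_{2j+1})\sM(v_{2j})=1+\frac c{2j}\begin{pmatrix}0&\alpha_j\\-\alpha_j'&0\end{pmatrix}+O(j^{-2}).
\]
For a nonzero real solution of \eqref{eq:y} and $w_j=(y_{2j},y_{2j-1})$, it follows that
\[
V(w_{j+1})-V(w_j)\leq\frac{\gamma c}{2j}+O(j^{-2}).
\]
Hence $|w_j|^2=O(j^{\gamma c})$. For a given $w_1$, we may instead choose $(\alpha_j,\alpha_j')$ successively so as to attain the maximum at $w_j$. Then equality holds, and $|w_j|^2\asymp j^{\gamma c}$.
\end{proof}

\subsection{Averaging over the coupling}

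In this subsection and the next, $f$ is nondecreasing with $0<K<\infty$. We fix a chain and a compact interval $I\subset(0,2)$. Uniformly for $\kappa\in I$ and large $r$,
\begin{equation}\label{eq:derivatives}
\tau_r:=-\partial_\kappa\theta_r=\frac{g_r}{\sqrt{4-v_r^2}}\asymp g_r,\qquad\partial^2_\kappa\theta_r=O(1),\qquad\partial_\kappa u_r=\frac{\lambda(v_{r+1})-\lambda(\tilde v_r)}\kappa=O(u_r).
\end{equation}
Let $\Pi_y(x)=y/(\pi(x^2+y^2))$ be the Poisson kernel. The following lemma is proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:lln}
Let $L,y>0$ and $N_j=\lceil\e^{Lj}\rceil$. Let $F_j:\rnum\to\rnum$ be uniformly bounded, supported in a common bounded interval, and Lipschitz with constants $O(N_j)$. Then $J^{-1}\sum_{j<J}(F_j-\Pi_{y/N_j}*F_j)\to0$ almost everywhere.
\end{lemma}

The next proposition shows that, for typical couplings, a concentrated rise of size $u$ contributes at most $\Phi(u)$ to the growth, instead of $u$.

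\begin{proposition}\label{prop:average}
Suppose that there are $c,\eta>0$ and $m_0$ such that
\begin{equation}\label{eq:hyp}
\Phi\bigl((t_n-t_m)_+\bigr)\leq c\log\frac{b_n}{b_m}
\end{equation}
for all $\kappa\in I$ and all $n>m\geq m_0$ with $\sum_{m\leq r<n}g_r/r\leq\eta$. Then $\chi\leq\sigma c$ for almost every $\kappa\in I$.
\end{proposition}
\begin{proof}
Fix an integer $L\geq1$ in \eqref{eq:Y}. Constants denoted by $C$ do not depend on $L$, while those denoted by $C_L$ may. By Lemma \ref{lem:monotone}(i), the window $[N_j,N_{j+1})$ has rise and drift at most $CL$.

Since $Y_j\in\mathrm{SU}(1,1)$, we have $1\leq|(Y_j)_{11}|\leq\|Y_j\|\leq2|(Y_j)_{11}|$. Put $F_j=\log|(Y_j)_{11}|^2$ on $I$. By \eqref{eq:derivatives}, these functions are uniformly bounded and have Lipschitz constants at most $C_LN_j$. We extend them to $\rnum$ so that Lemma \ref{lem:lln} applies.

\emph{Step 1: the Poisson average.} Fix $\kappa$ in the interior of $I$ and write $N=N_j$. With all coefficients evaluated at $\kappa$, define the entire function
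\[
W(z)=\prod_{N_j\leq r<N_{j+1}}H(-u_r)\diag\bigl(\e^{\iu\theta_r},\e^{-\iu\theta_r+2\iu\tau_rz/N}\bigr).
\]
For $\Imag z\geq0$, each factor has norm at most $\e^{u_r/2}$ and preserves the cone $|x_2|\leq|x_1|$. On this cone it multiplies $|x_1|$ by at least $\e^{-u_r/2}$. Hence $\log|W_{11}|$ is harmonic on the closed upper half-plane, and its absolute value is at most $CL$ there.

By \eqref{eq:derivatives} and \eqref{eq:perturb}, for real $z$ in a bounded set, $Y_j(\kappa+z/N)$ differs from a unimodular multiple of $W(z)$ by $O(1/N)$. Dominated convergence and the Poisson formula give, for every fixed $y>0$,
\begin{equation}\label{eq:poisson}
(\Pi_{y/N_j}*F_j)(\kappa)=\log|W_{11}(\iu y)|^2+o(1)\qquad(j\to\infty).
\end{equation}

\emph{Step 2: decoupling into clusters.} We claim that there is $y>0$, depending on $L$ but not on $\kappa$ or $j$, such that for large $j$
\begin{equation}\label{eq:claim}
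\log|W_{11}(\iu y)|^2\leq c\log\frac{b_{N_{j+1}}}{b_{N_j}}+C .
\end{equation}
Let $M\geq L$ be an integer. Since $d_r\to0$, for large $j$ we can cut the window into consecutive cells with drift in $[M^{-2},2M^{-2}]$, followed by a remainder with drift less than $M^{-2}$. Collect the cells into consecutive groups of $M$, leaving fewer than $M$ cells over. In each group select a cell of smallest rise, and call it a \emph{gap}. There are at most $CLM$ gaps, and their total rise is at most $CL/M$.

The gaps separate the rest of the window into intervals, possibly empty, which we call \emph{clusters}. Each cluster has drift at most $4/M$. Since $d_r\asymp g_r/r$, hypothesis \eqref{eq:hyp} applies to every cluster $[m,n)$ if $M$ is large.

Replace $u_r$ by $0$ on the gaps. By \eqref{eq:perturb}, this changes $W(\iu y)$ by at most $C_L/M$. The product over a gap now has the form $\diag(\e^{\iu\varphi},\zeta)$. As $\tau_r/N\geq\tau_r/r\geq d_r/C$, we have $|\zeta|\leq\exp(-y/(CM^2))$. Replacing each $\zeta$ by $0$ causes a further change of at most $C_LM\exp(-y/(CM^2))$. Choose first $M$ and then $y$ so large that the two changes add up to at most $1$.

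After these replacements, the $(1,1)$ entry is, up to a phase, the product of the $(1,1)$ entries of the clusters. Let $U_i$ be the rise of the $i$th cluster. The entries of the $r$th factor of $W(\iu y)$ are bounded in modulus by those of $H(u_r)$. So the $(1,1)$ entry of the $i$th cluster has modulus at most $\cosh(U_i/2)$. Therefore $|W_{11}(\iu y)|\leq1+\prod_i\cosh(U_i/2)$, and
\[
\log|W_{11}(\iu y)|^2\leq\log4+\sum_i\Phi(U_i).
\]
If the $i$th cluster is $[m,n)$, then $0\leq U_i-(t_n-t_m)_+\leq4/M$. Since $\Phi'(u)\leq u/2$, hypothesis \eqref{eq:hyp} gives
\[
\Phi(U_i)\leq c\log(b_n/b_m)+2U_i/M .
\]
Summing over $i$, and using $\sum_iU_i\leq CL\leq CM$, we obtain \eqref{eq:claim}.

\emph{Step 3: conclusion.} By Lemma \ref{lem:lln}, \eqref{eq:poisson}, \eqref{eq:claim} and \eqref{eq:budget},
\[
\limsup_{J\to\infty}\frac1J\sum_{j<J}\log\|Y_j\|^2\leq c\sigma L+C
\]
for almost every $\kappa\in I$. Lemma \ref{lem:monotone}(iii) gives $\chi\leq c\sigma+C/L$ almost everywhere, and we let $L\to\infty$.
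\end{proof}

\subsection{Counting resonant couplings}

\begin{proposition}\label{prop:dimension}
Suppose that $f(n)/n^\sigma\to K$ and that $\kappa_0=\max I\geq\kappa_1$. Then
\[
\dimH\{\kappa\in I:\chi\geq\sigma p\}\leq1-p/\lambda(\kappa_0).
\]
\end{proposition}
\begin{proof}
We use \eqref{eq:Y} with a small value $L=\varepsilon\leq1/(4\sigma)$, and write $\delta_j=\e^{-\varepsilon j}$. Constants denoted by $C$ do not depend on $\varepsilon$. Sums over $r$ run over $[N_j,N_{j+1})$.

As $g_r\to1$, we have $\log(b_n/b_m)=\sigma\log(n/m)+o(1)$ for $n>m\to\infty$. Thus the measures with mass $\mu_r$ at $r/N_j$ converge weakly to $\sigma\,dx/x$ on $[1,\e^\varepsilon]$. In particular, $\sum_r\mu_r\to\sigma\varepsilon$, so that $\sum_r\mu_r\leq1/2$ for large $j$. Put
\[
\Theta_r(\kappa)=\sum_{s=N_j}^r\theta_s,\qquad S_j(\kappa)=\sum_r\mu_r\e^{2\iu\Theta_r(\kappa)}.
\]
We say that $j$ is \emph{resonant} for $\kappa$ if $|S_j(\kappa)|>\varepsilon^2$.

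\emph{Step 1: growth requires many resonances.} Up to a unitary factor, $Y_j$ is the product of the matrices
\[
R(-\Theta_r)H(-u_r)R(\Theta_r)=\exp\left[-\frac{u_r}2\begin{pmatrix}0&\e^{-2\iu\Theta_r}\\\e^{2\iu\Theta_r}&0\end{pmatrix}\right].
\]
Here $u_r=(\lambda(\kappa)+o(1))\mu_r$. Expanding the product to first order, we find for large $j$
\[
\log\|Y_j\|^2\leq\lambda(\kappa)|S_j(\kappa)|+C\varepsilon^2 .
\]
Let $\bar d(\kappa)$ be the upper density of the set of resonant $j$. Lemma \ref{lem:monotone}(iii) gives $\chi\leq\sigma\lambda(\kappa_0)\bar d(\kappa)+C\varepsilon$. After enlarging $C$, we see that $\chi\geq\sigma p$ implies
\begin{equation}\label{eq:density}
\bar d(\kappa)>\rho:=p/\lambda(\kappa_0)-C\varepsilon .
\end{equation}

\emph{Step 2: resonances are locally rare.} We show that there is $Q=Q(\varepsilon)\geq1$ with the following property. For every $B>0$, all sufficiently large $j$, and every interval $I'$ of length at most $B\delta_j$, the points of $I\cap I'$ for which $j$ is resonant can be covered by $Q$ intervals of length $\delta_j$. It is essential that $Q$ does not depend on $B$.

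For $\kappa,\kappa'\in I\cap I'$, put $z=N_j(\kappa'-\kappa)$, so that $|z|\leq2B$. By \eqref{eq:derivatives},
\[
\Theta_r(\kappa)-\Theta_r(\kappa')=\frac{z\,(r/N_j-1)}{\sqrt{4-\kappa^2}}+o(1),
\]
uniformly in $r,\kappa,\kappa'$ and $I'$. Weak convergence is uniform on bounded equicontinuous families of test functions. Together with an integration by parts, this gives
\[
\Bigl|\sum_r\mu_r\e^{2\iu(\Theta_r(\kappa)-\Theta_r(\kappa'))}\Bigr|=\sigma\Bigl|\int_1^{\e^\varepsilon}\exp\Bigl(\frac{2\iu zx}{\sqrt{4-\kappa^2}}\Bigr)\frac{dx}x\Bigr|+o(1)\leq\frac{2\sigma}{|z|}+o(1).
\]
For large $j$, this is at most $\varepsilon^4$ whenever $|z|\geq D:=4\sigma\varepsilon^{-4}$.

Suppose that $j$ is resonant for $\kappa^{(1)},\dots,\kappa^{(n)}\in I\cap I'$, and that these points have mutual distances at least $D/N_j$. With suitable unimodular numbers $c_i$, the Cauchy--Schwarz inequality gives
\[
n^2\varepsilon^4\leq\Bigl(\sum_r\mu_r\Bigl|\sum_{i=1}^nc_i\e^{2\iu\Theta_r(\kappa^{(i)})}\Bigr|\Bigr)^2\leq\frac12\Bigl(\frac n2+n^2\varepsilon^4\Bigr).
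\]
Hence $n\leq\varepsilon^{-4}$. A maximal separated set now yields the required cover.

\emph{Step 3: covering.} Fix an integer $M\geq1$. Let $n_i(\kappa)$ be the number of resonant $j\in(iM,(i+1)M]$. Choose $i_0$ so that Step 2 applies with $B=\e^{\varepsilon M}$ to all $j>i_0M$.

Let $i\geq i_0$, and let $I'$ have length $\delta_{iM}$. If $n_i(\kappa)=n\geq1$, then some $j\in[iM+n,(i+1)M]$ is resonant for $\kappa$. By Step 2, the set $\{\kappa\in I\cap I':n_i(\kappa)=n\}$ can thus be covered by at most
\[
2MQ\,\e^{\varepsilon(M-n)}
\]
intervals of length $\delta_{(i+1)M}$. This also holds trivially for $n=0$.

Iterate this bound and sum over the possible sequences $(n_i)$. It follows that
\[
E_J=\Bigl\{\kappa\in I:\sum_{i_0\leq i<J}n_i(\kappa)\geq\rho JM\Bigr\}
\]
can be covered by $O\bigl([2M(M+1)Q]^J\e^{\varepsilon JM(1-\rho)}\bigr)$ intervals of length $\e^{-\varepsilon JM}$, as $J\to\infty$. Every $\kappa$ satisfying \eqref{eq:density} belongs to infinitely many $E_J$. The set of these $\kappa$ therefore has Hausdorff dimension at most
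\[
1-\rho+\frac{\log(2M(M+1)Q)}{\varepsilon M}.
\]
Let $M\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{The sharp thresholds}

We can now combine the upper bounds with the constructions of Section \ref{sec:esa}. The first theorem concerns a fixed coupling.

\begin{theorem}\label{thm:every}
Let $k>l$, $k+l\geq3$, $\xi\neq0$ and $f:\nnum\to[0,\infty)$. Then $\Aop$ has deficiency indices $n_\pm=k-l$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\limsup_{n\to\infty}f(n)/(|\xi|n^{\sigma-1})<\Delta(\sigma-1)/\gamma$;
\item $f$ is nondecreasing and $\kappa<\kappa_1$;
\item $f$ satisfies \eqref{eq:second} and $\kappa<2$.
\end{enumerate}
In each case, if the strict inequality is replaced by equality, there is an $f$ for which $\Aop$ is essentially self-adjoint. In case (ii), this $f$ can be chosen so that $f(n)/n^\sigma$ converges.
\end{theorem}
\begin{proof}
In case (i), there is $c<(\sigma-1)/\gamma$ with $v_r\leq c/r$ for large $r$. Proposition \ref{prop:arbitrary} gives $\chi<\sigma-1$. This includes $f\equiv0$. In cases (ii) and (iii), the same inequality follows from Lemma \ref{lem:monotone}(iv) and Proposition \ref{prop:regular}, respectively. By Lemma \ref{lem:criterion}, all chains are limit circle.

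For the optimality of (i), take the extremal sequence of Proposition \ref{prop:arbitrary} with $c=(\sigma-1)/\gamma$, and set $f(n_0+r\Delta)=|\xi|\omega_rv_r$ in every chain. Then \eqref{eq:series} diverges in every chain. The upper limit in (i) is at most $\Delta c$, and it cannot be smaller by the first part. For (ii), use Corollary \ref{cor:prescribed}. For (iii), take $f(n)=2|\xi|\beta_n$ for $n\geq l$. This function satisfies \eqref{eq:second} and has $\kappa=2$. By \cite[Proposition 3.5]{FBL}, $\Aop$ is essentially self-adjoint whenever $f(n)\geq2|\xi|\beta_n$ for large $n$.
\end{proof}

The second theorem concerns a fixed field term and a varying coupling.

\begin{theorem}\label{thm:ae}
Let $k>l$ and $k+l\geq3$, and let $f:\nnum\to[0,\infty)$ be nondecreasing with $0<K<\infty$.
\begin{enumerate}[(i)]
\item The set $\mathcal E(f)\cap(0,\kappa_2)$ has Lebesgue measure zero. There is such an $f$ for which $\mathcal S(f)$ contains almost every point of $(\kappa_2,2)$.
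\item If $f(n)/f(m)\to1$ whenever $n,m\to\infty$ with $n/m\to1$, then $\mathcal E(f)$ has Lebesgue measure zero.
\item If $f(n)/n^\sigma$ converges, then
\[
\dimH\bigl(\mathcal E(f)\cap(0,\kappa_0]\bigr)\leq1-\frac p{\lambda(\kappa_0)}\qquad\text{for all }\kappa_0\in[\kappa_1,2).
\]
There is such an $f$ for which $\mathcal S(f)$ is residual in $[\kappa_1,2)$, and $\mathcal S(f)\cap[\kappa',\kappa_0]$ has dimension exactly $1-p/\lambda(\kappa_0)$ whenever $\kappa_1\leq\kappa'<\kappa_0<2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:criterion}, if $\kappa\in\mathcal E(f)$, then $\chi\geq\sigma p$ in at least one chain.

(i) Let $I\subset(0,\kappa_2)$ be a compact interval, and take $\max I<\bar v<\kappa_2$. If $m<n$ are large and $v_n>v_m$, the definition of $\Lambda$ and \eqref{eq:budget} give
\[
\Phi(t_n-t_m)\leq\Lambda(v_n)\log\frac{v_n}{v_m}\leq\Lambda(\bar v)\log\frac{b_n}{b_m}.
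\]
By Proposition \ref{prop:average}, $\chi\leq\sigma\Lambda(\bar v)<\sigma p$ almost everywhere on $I$.

Conversely, choose $h$ with $\Lambda_h(\kappa_2)=\Lambda(\kappa_2)=p$. Then $\Lambda_h>p$ on $(\kappa_2,2)$. By Proposition \ref{prop:staircase} and Lemma \ref{lem:monotone}(ii), $\mathcal S(f_h)$ contains almost every point of this interval.

(ii) Let $I\subset(0,2)$ be a compact interval and let $\delta>0$. By assumption, there is $\eta'\in(0,1/2)$ such that $|g_r-g_n|\leq\delta$ for $(1-\eta')n\leq r\leq n$ and large $n$. Let $m<n$ be large, with $\sum_{m\leq r<n}g_r/r\leq\delta\eta'/2$.

If $g_n>2\delta$, then $g_r\geq\delta$ on $[(1-\eta')n,n]$. This forces $m\geq(1-\eta')n$, and so $g_n-g_m\leq\delta$. If $g_n\leq2\delta$, then $g_n-g_m\leq2\delta$. In both cases $x=(t_n-t_m)_+\leq C\delta$. Also $x\leq\lambda(\bar v)\log(b_n/b_m)$, by \eqref{eq:budget}. As $\Phi(x)\leq x^2/4$, hypothesis \eqref{eq:hyp} holds with $c=C\delta$, where $C$ does not depend on $\delta$. Letting $\delta\to0$, we get $\chi=0$ almost everywhere.

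(iii) Apply Proposition \ref{prop:dimension} to each chain and to the intervals $[1/m,\kappa_0]$, $m\geq2$. The example is given by Proposition \ref{prop:resonant}.
\end{proof}

\begin{remark}
Under \eqref{eq:expansion}, $f(n)/n^\sigma$ is a linear combination of $1$, $n^{-1/2}$ and $n^{-1}$ up to $O(n^{-3/2})$. Its second differences are then summable, so Theorem \ref{thm:every}(iii) contains the index formula of \cite[Theorem 4.16]{FBL}. Whenever $n_\pm=k-l$, each chain contributes one vector to each deficiency space. The parametrization of the self-adjoint extensions by $\mathrm U(k-l)$ given there therefore applies in all the cases above in which the indices are maximal.
\end{remark}

\section{Convex field terms and examples}\label{sec:examples}

For convex field terms, the upper limit $\kappa$ decides the question unless it is critical.

\begin{proposition}
Let $f\geq0$ be convex. Then $n_\pm=k-l$ if $\kappa<2$, and $n_\pm=0$ if $\kappa>2$.
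\end{proposition}
\begin{proof}
If $\kappa>2$, then $f$ is unbounded, hence eventually nondecreasing, and Proposition \ref{prop:barrier} applies. Let $\kappa<2$. By convexity, $\nabla f(0)\leq\nabla f(n)\leq(f(2n)-f(n))/n$, so $\nabla f(n)=O(n^{\sigma-1})$. Hence
\[
\sum_{N\leq n<2N}|\nabla^2f(n)|=\nabla f(2N)-\nabla f(N)=O(N^{\sigma-1}).
\]
The product rule gives $\sum_{N\leq n<2N}|\nabla^2G(n)|=O(1/N)$, and \eqref{eq:second} follows.
\end{proof}

\begin{example}[The transition for a staircase]
Let $f=f_h$ be as in \eqref{eq:staircase}, and let $m<n$. If $b_n=b_m$, then $t_n\leq t_m$. Otherwise $\log(b_n/b_m)\geq h$, and $t_n-t_m\leq t(\kappa)-t(\e^{-h}\kappa)+o(1)$ as $m\to\infty$. So \eqref{eq:hyp} holds for every $c>\Lambda_h(\max I)$. Using all intervals $I$ with rational endpoints, and Proposition \ref{prop:staircase}, we find
\[
\chi=\sigma\Lambda_h(\kappa)\qquad\text{for almost every }\kappa\in(0,2).
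\]
Up to a null set, the indices thus jump from $k-l$ to $0$ at the solution of $\Lambda_h(\kappa)=p$. For $k+l=4$ and $f(n)=4^{\lfloor\log_2n\rfloor}$, this happens at $1/|\xi|=\frac12\sqrt{145-9\sqrt{209}}\approx1.93$.
\end{example}

\begin{example}[An oscillating field term]
The function $f(n)=n^{\sigma+1}|\sin(n\pi/2)|$ is left undecided in \cite[Example 5.5]{FBL}. It can be settled directly by Lemma \ref{lem:criterion}.

If $\Delta$ is even, half of the chains have $v_r=0$ and are limit circle. The others have $v_r\to\infty$, hence an exponentially growing solution. So $n_\pm=\Delta/2$.

If $\Delta$ is odd, then in each chain $v_r=0$ for one parity of $r$, and $v_r\asymp r$ for the other. Say that $v_{2j}=0$; the other case is the same up to a shift. Then \eqref{eq:y} gives $y_{2j+1}=(-1)^jy_1$ and $(-1)^jy_{2j}=y_0-y_1\sum_{i<j}v_{2i+1}$. Thus $\|T_r\|\asymp r^2$, and \eqref{eq:series} holds exactly when $\sigma>5$. Hence $n_\pm=0$ if $k+l\leq9$, and $n_\pm=k-l$ if $k+l\geq11$.
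\end{example}

\section{Concluding remarks}\label{sec:conclusion}

The growth rate of $f$ alone does not determine the deficiency indices of $\Aop$. Even for a nondecreasing $f$ asymptotic to $n^\sigma$, the operator can be essentially self-adjoint for a residual set of $\kappa\in[\kappa_1,2)$, although its indices are maximal for almost every such $\kappa$. Theorems \ref{thm:every} and \ref{thm:ae} give the optimal thresholds for the classes considered, and the optimal size of the exceptional set when $f(n)/n^\sigma$ converges.

Two questions are not settled here. First, we give no criterion at $\kappa=2$, where lower-order terms matter already for power asymptotics \cite{Pruckner,Y2}. Second, if $f$ is nondecreasing but $f(n)/n^\sigma$ does not converge, we know that $\mathcal E(f)\cap(0,\kappa_0]$ is a null set for $\kappa_1<\kappa_0<\kappa_2$, but we have not determined its largest possible Hausdorff dimension.

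\appendix

\section{Proof of Lemma \ref{lem:lln}}\label{sec:appendix}

Write $\Pi^{(j)}=\Pi_{y/N_j}$ and $G_j=F_j-\Pi^{(j)}*F_j$. The functions $G_i$ are uniformly bounded and have Lipschitz constants $O(N_i)$. Hence $|G_i(x)-G_i(x')|\leq C(N_i|x-x'|)^{1/2}$. Since $\int|x|^{1/2}\Pi^{(j)}(x)\,dx=O(N_j^{-1/2})$, it follows that
\[
\|G_i-\Pi^{(j)}*G_i\|_\infty\leq C(N_i/N_j)^{1/2}.
\]
The kernel is even, and the norms $\|F_j\|_1$ are uniformly bounded. So for $i\leq j$,
\[
\Bigl|\int_\rnum G_iG_j\Bigr|=\Bigl|\int_\rnum\bigl(G_i-\Pi^{(j)}*G_i\bigr)F_j\Bigr|\leq C\e^{-L(j-i)/2}.
\]
Therefore $\|\sum_{j<J}G_j\|_2^2\leq CJ$, and
\[
\sum_{m\geq1}\Bigl\|\frac1{m^2}\sum_{j<m^2}G_j\Bigr\|_2^2<\infty .
\]
The averages thus tend to zero almost everywhere along $J=m^2$. As the $G_j$ are uniformly bounded, the same holds along all $J$. \qed

\end{document}
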